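\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\PP}{\mathcal P^d_{Q,q}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bA}{\mathbf A}
\newcommand{\td}{^{\otimes d}}
\newcommand{\lm}{{\lambda,\mu}}
\newcommand{\el}[1]{\langle #1\rangle}

\begin{document}

\title{Simple two-parameter quantum polynomial functors and representability}
\author{Claude}
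\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple two-parameter quantum polynomial functors of Buciumas and Ko over any field and for any parameters $Q,q$, and we determine for every $n$ which of them vanish on $V_n$. In particular, we classify the simple modules of the type B Schur algebra $S^B_{Q,q}(n;d)$ with no restriction on $n$, $d$, $Q$, $q$ or the characteristic. The labels are the bipartitions satisfying an explicit, non-recursive condition. We deduce necessary and sufficient conditions for representability and for quasi-heredity, and we extend a crystal description due to Munasinghe and Webster to roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A strict polynomial functor of degree $d$ is determined by its value on one vector space of dimension $n\geq d$, and this value is a module over the Schur algebra \cite{FS}. For smaller $n$ one knows exactly what is lost: the simple functors are labelled by the partitions of $d$, and those that survive are labelled by the partitions with at most $n$ rows.

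Buciumas and Ko \cite{BK} introduced a type B analogue, the category $\PP$ of two-parameter quantum polynomial functors. Its objects are the linear functors on the category of tensor spaces $V_n\td$, regarded as modules over the Hecke algebra $\HH^B_{Q,q}(d)$. Evaluation at $V_n$ is a functor
\begin{equation}\label{eq:ev}
\PP\longrightarrow S^B_{Q,q}(n;d)\text{-mod},\qquad S^B_{Q,q}(n;d)=\End_{\HH^B_{Q,q}(d)}(V_n\td).
\end{equation}
Their representability theorem \cite[\S3.3]{BK} says that \eqref{eq:ev} is an equivalence if $n\geq 2d$ and either $n$ is odd or $Q,q$ are generic.

Here we determine the effect of \eqref{eq:ev} on simple objects in all cases. Write $n=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $\Pi(n;d)$ be the set of bipartitions $(\lm)$ of $d$ such that $\lambda$ has at most $r+\varepsilon$ rows and $\mu$ has at most $r$ rows. We call $(\lm)\in\Pi(n;d)$ \emph{$n$-admissible} if
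\begin{equation}\label{eq:adm}
Q^2q^{2(j-\varepsilon-\mu_i)}\neq-1\qquad\text{whenever } i\geq1 \text{ and } \lambda_{i+\varepsilon+1}\leq j<\lambda_{i+\varepsilon}.
\end{equation}
We attach a simple functor $L_\lm$ to every bipartition of $d$. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{For every field, all $Q,q$ and all $n$, the modules $L_\lm(V_n)$ with $(\lm)$ $n$-admissible form a complete and irredundant list of the simple $S^B_{Q,q}(n;d)$-modules. A simple functor that is not isomorphic to one of these $L_\lm$ vanishes on $V_n$.}
\end{quote}
The case $n=2d+1$ classifies the simple objects of $\PP$. The sharp form of the representability theorem follows (Theorem~\ref{thm:rep}): the categories in \eqref{eq:ev} are equivalent if and only if $n\geq2d$ and either $n$ is odd or
\begin{equation}\label{eq:g}
\prod_{j=0}^{d-1}(1+Q^2q^{2j})\neq0.
\end{equation}

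Several cases of the classification were known. If $Q^2q^{2t}\neq-1$ for all $|t|<d$, then Lai, Nakano and Xiang \cite[Theorem 3.1.1]{LNX} reduce $S^B_{Q,q}(n;d)$ to $q$-Schur algebras of type A. Munasinghe and Webster \cite{MW} show that $S^B_{Q,q}(n;d)$ is always an idempotent truncation of a cyclotomic $q$-Schur algebra, hence cellular, and they take the determination of its simple modules as their main question. They answer it when $n\geq 2d$ and $q^2$ is not a root of unity of order at most $d$. They also decide quasi-heredity for $n\geq2d$. More recently, Song and Wang \cite{SW} proved that cyclotomic $q$-web categories at a root of unity categorify integrable highest weight modules of quantum affine $\mathfrak{gl}_e$. In level two this corresponds to even $n\geq2d$, and we claim no novelty for the number of simple modules in their setting. Theorem~\ref{thm:main} also covers odd $n$ at roots of unity, which is the case that governs $\PP$ itself, and it covers $n<2d$ and all characteristics.

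Section~\ref{sec:cyc} contains two further applications. The first is that the quasi-heredity criterion of \cite{MW} holds for all $n\geq2$. The second concerns the labelling of simple modules inherited from the cyclotomic $q$-Schur algebra, which differs from ours. For $n\geq2d$ we describe it by crystals at roots of unity; an extension of this kind was anticipated in the introduction of \cite{MW}. For $n<2d$ we describe this second labelling only by a linear algebra criterion, which shows that it does not depend on the characteristic.

The proof of the main result uses a character that records the spectrum of the Jucys--Murphy elements on weight spaces, modelled on the $q$-characters of Frenkel and Reshetikhin \cite{FR}. In Section~\ref{sec:indep} we show that the simple characters are linearly independent, following the pattern of the argument for affine Hecke algebras \cite[Chapter 5]{Kl}. In Section~\ref{sec:lead} we find all leading monomials of virtual characters, using the loop symmetric functions of Lam and Pylyavskyy \cite{LP}. For odd $n$ the key step is a change of highest weight theory, one row at a time. This idea comes from the work of Brundan and Kujawa on supergroups \cite{BKu} and of Brown and Goodwin on finite $W$-algebras \cite{BG}. The form of the answer is parallel to the classification by row equivalence classes of Brundan and Kleshchev \cite{BKl}. For highest weight theories of the coideal subalgebra at generic $q$, see \cite{Wat,Wan}.

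\medskip
\noindent\textbf{Setup.} Throughout, $k$ is any field and $Q,q\in k^\times$. Modules are finite dimensional. We write $n=2r+\varepsilon$ as above and assume $n,d\geq1$, except that $n=0$ and $d=0$ are allowed in inductions. We put
\[
\xi=q^{-2},\qquad u_+=Q^{-1},\qquad u_-=-Q,\qquad X=u_+\xi^{\Z}\cup u_-\xi^{\Z}\subseteq k^\times .
\]
The parameters are \emph{linked} if $u_+\in u_-\xi^\Z$. The value $\xi=1$ is allowed.

\section{Schur algebras and their characters}\label{sec:prelim}

This section fixes notation, defines characters, and computes the characters of the cell modules.

\subsection{The tensor space}\label{ss:tensor}

Let $W$ be the Weyl group of type B with simple reflections $s_0,\dots,s_{d-1}$. Put $q_0=Q$ and $q_i=q$ for $i>0$. The algebra $\HH=\HH^B_{Q,q}(d)$ is generated by $T_0,\dots,T_{d-1}$, subject to the braid relations and $(T_i+q_i)(T_i-q_i^{-1})=0$.

Let $\mathbb I_{2r+1}=\{-r,\dots,r\}$ and $\mathbb I_{2r}=\mathbb I_{2r+1}\setminus\{0\}$. (For even $n$, half-integers are used in \cite{BK}; only order and signs matter.) The space $V_n$ has basis $v_i$, $i\in\mathbb I_n$, so $V_n\td$ has a basis $v_\ba$ indexed by \emph{words} $\ba\in\mathbb I_n^d$. The group $W$ acts on words from the right: $s_0$ negates $a_1$, and $s_i$ exchanges $a_i$ and $a_{i+1}$.

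Set $a_{-i}=-a_i$. The \emph{roots} are the linear forms $\ba\mapsto a_j-a_i$ for distinct $i,j\in\{\pm1,\dots,\pm d\}$, and such a root is positive if $i<j$. The simple roots are $\alpha_0(\ba)=2a_1$ and $\alpha_i(\ba)=a_{i+1}-a_i$. The action of $\HH$ is
\begin{equation}\label{eq:action}
v_\ba T_i=\begin{cases}v_{\ba s_i}&\text{if }\alpha_i(\ba)>0,\\ q_i^{-1}v_\ba&\text{if }\alpha_i(\ba)=0,\\ v_{\ba s_i}+(q_i^{-1}-q_i)v_\ba&\text{if }\alpha_i(\ba)<0.\end{cases}
\end{equation}
We abbreviate $S(n;d)=S^B_{Q,q}(n;d)$.

The length $\ell(\ba)$ is the number of positive roots $\alpha$ with $\alpha(\ba)<0$. Words of length zero are called \emph{dominant}. Every word can be written $\ba=\ba_0w$ with $\ba_0$ dominant and $\ell(w)=\ell(\ba)$. Since $\ell(\ba s_i)-\ell(\ba)$ is the sign of $\alpha_i(\ba)$, we have $\ell(\ba w)\leq\ell(\ba)+\ell(w)$, and \eqref{eq:action} gives
\begin{equation}\label{eq:length}
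\begin{gathered}
v_\ba T_w\text{ involves only words of length at most }\ell(\ba)+\ell(w),\\
v_\ba T_w=v_{\ba w}\quad\text{if }\ell(\ba w)=\ell(\ba)+\ell(w).
\end{gathered}
\end{equation}

A \emph{weight} is a tuple $\gamma=(\gamma_0,\dots,\gamma_r)$ of non-negative integers with sum $d$, where $\gamma_0=0$ if $n$ is even. It divides $\{1,\dots,d\}$ into consecutive blocks numbered $0,\dots,r$, and it corresponds to the dominant word $\ba=(0^{\gamma_0},\dots,r^{\gamma_r})$. Put $v_\gamma=v_\ba$ and $M^\gamma=v_\gamma\HH$. The stabilizer $W_\ba$ is a parabolic subgroup, and $M^\gamma$ is induced from the character $T_i\mapsto q_i^{-1}$ of the corresponding subalgebra $\HH_\gamma$. We have $V_n\td=\bigoplus_\gamma M^\gamma$. Let $1_\gamma\in S(n;d)$ be the projection onto $M^\gamma$.

A homomorphism $M^\gamma\to V_n\td$ is thus the same as a vector $v=\sum c_\bb v_\bb$ with $vT_i=q_i^{-1}v$ for all $s_i\in W_\ba$. By \eqref{eq:action}, this means that $c_{\bb s_i}=q_i^{-1}c_\bb$ whenever $s_i\in W_\ba$ and $\alpha_i(\bb)>0$. On each $W_\ba$-orbit the solutions are the multiples of $c_\bb=Q^{-t}q^{t-\ell(\bb)}$, where $t$ is the number of negative entries of $\bb$.

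Call $\bb$ \emph{$\ba$-maximal} if $\alpha(\bb)\leq0$ for all positive roots with $\alpha(\ba)=0$. Each $W_\ba$-orbit contains exactly one such word, and it is longer than the other words of the orbit. We obtain a basis $\{\phi_{\ba,\bb}\}$ of $S(n;d)$, with $\ba$ dominant and $\bb$ $\ba$-maximal. The map $\phi_{\ba,\bb}$ kills the summands other than $v_\ba\HH$, and
\[
\phi_{\ba,\bb}(v_\ba)=v_\bb+(\text{a combination of shorter words in }\bb W_\ba).
\]

\subsection{Evaluation}\label{ss:ev}

Let $\mathcal C^B_d$ be the full subcategory of $\HH$-modules with objects $V_n\td$. Then $\PP$ is the category of linear functors from $\mathcal C^B_d$ to finite dimensional vector spaces. The value of $F$ on $V_n\td$ is written $F(V_n)$.

If $N\geq n$ is odd, then $V_n\td$ is the image of an idempotent $\pi\in S(N;d)$ which is a sum of some of the $1_\gamma$. Hence $S(n;d)=\pi S(N;d)\pi$ and $F(V_n)=\pi F(V_N)$. If also $N\geq 2d$, evaluation at $V_N$ is an equivalence \cite[\S3.3.1]{BK}.

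We use the following standard fact \cite[\S6.2]{Gr}. For an idempotent $\pi$ in a finite dimensional algebra $S$, the map $L\mapsto\pi L$ is a bijection from the simple $S$-modules with $\pi L\neq0$ to the simple $\pi S\pi$-modules, up to isomorphism. In particular, the simple $S(n;d)$-modules correspond bijectively to the simple functors that do not vanish on $V_n$.

\subsection{Characters}

Let $\Z X$ be the free abelian group with basis $\el x$, $x\in X$, ordered coefficientwise. A \emph{multiset} is an element $A\geq0$. We write $|A|$ for its size, $x\in A$ if $A\geq\el x$, and $\xi A$ for the image of $A$ under $\el x\mapsto\el{\xi x}$. Take commuting variables $y_{i,x}$ for $i\geq0$ and $x\in X$, and put $y_i^A=\prod_{x\in A}y_{i,x}$, with multiplicities. The \emph{weight} of $y_0^{R_0}\cdots y_r^{R_r}$ is $(|R_0|,\dots,|R_r|)$.

The Jucys--Murphy elements $K_j=T_{j-1}\cdots T_1T_0T_1\cdots T_{j-1}$ commute with each other. For $i>0$, the element $T_i$ commutes with $K_i+K_{i+1}$, with $K_iK_{i+1}$, and with $K_j$ for $j\neq i,i+1$ \cite[\S2]{DJM}. Let $Z_\gamma$ be the algebra of polynomials over $k$ in $d$ variables that are symmetric in each block of $\gamma$. For $z\in Z_\gamma$, the element $z(K)=z(K_1,\dots,K_d)$ commutes with $\HH_\gamma$. So $v_\gamma h\mapsto v_\gamma z(K)h$ defines a homomorphism $Z_\gamma\to1_\gamma S(n;d)1_\gamma$.

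A tuple of multisets $\mathbf R=(R_0,\dots,R_r)$ with $|R_i|=\gamma_i$ gives a homomorphism $Z_\gamma\to k$ by evaluation, and distinct tuples give distinct homomorphisms. For an $S(n;d)$-module $M$, let $M_{\mathbf R}\subseteq1_\gamma M$ be the corresponding generalized eigenspace, and define
\[
\ch M=\sum_{\mathbf R}\dim M_{\mathbf R}\;y_0^{R_0}\cdots y_r^{R_r}\in\Z[y_{i,x}].
\]
This is additive on exact sequences. For $N\geq n$ odd, $\ch F(V_n)$ is obtained from $\ch F(V_N)$ by setting $y_{i,x}=0$ for $i\notin\mathbb I_n$.

\subsection{Weyl functors}

A \emph{tableau} of shape $(\lm)$ is a pair of semistandard tableaux, with entries in $\{1-\varepsilon,\dots,r\}$ on $\lambda$ and in $\{1,\dots,r\}$ on $\mu$. One exists exactly when $(\lm)\in\Pi(n;d)$. The box in row $i$ and column $j$ has \emph{residue} $u_+\xi^{j-i}$ in $\lambda$ and $u_-\xi^{j-i}$ in $\mu$. Put
\[
\chi_\lm=\sum_{\mathsf T}\ \prod_{\text{boxes }b}y_{\mathsf T(b),\,\res(b)},
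\]
summed over the tableaux of shape $(\lm)$. Let $\GG(n;d)$ be the $\Z$-span of the $\chi_\lm$ with $(\lm)\in\Pi(n;d)$.

With generators $T_0$ and $q^{-1}T_i$ ($i>0$), the algebra $\HH$ is the Ariki--Koike algebra of \cite{DJM} with parameters $\xi$ and $(u_+,u_-)$, and the $K_j$ are its Jucys--Murphy elements. The module $M^\gamma$ is isomorphic, by $v_\gamma\mapsto m_\gamma$, to the right ideal $m_\gamma\HH$ attached there to the bicomposition $((\gamma_0),(\gamma_1,\dots,\gamma_r))$; here $m_\gamma\in\HH_\gamma$ \cite[\S2.2]{MW}. This gives the following.

\begin{prop}[{\cite[\S6]{DJM}, \cite[\S2.3]{MW}}]\label{prop:cell}
The semistandard basis of \cite{DJM} restricts to a cellular basis of $S(n;d)$, whose poset is $\Pi(n;d)$ with the dominance order. The cell module $\Delta_\lm(n)$ has a basis indexed by the tableaux of shape $(\lm)$. The truncation of \S\ref{ss:ev} sends $\Delta_\lm(N)$ to $\Delta_\lm(n)$, which is understood to be zero if $(\lm)\notin\Pi(n;d)$.
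\end{prop}

There are therefore functors $\Delta_\lm\in\PP$ with $\Delta_\lm(V_n)\cong\Delta_\lm(n)$ for all $n$. By \cite[\S3]{GL}, every simple $S(n;d)$-module is a quotient of a cell module, and the cell modules span the Grothendieck group.

\begin{lem}\label{lem:weylchar}
We have $\ch\Delta_\lm(n)=\chi_\lm$. Consequently every module $M$ is the direct sum of the $M_{\mathbf R}$, and $\ch$ maps the Grothendieck group of $S(n;d)$ onto $\GG(n;d)$.
\end{lem}

\begin{proof}
Let $\{m_{\mathfrak s}\}$ be the standard basis of the left Specht module of shape $(\lm)$. For a tableau $\mathsf T$ with $\gamma_i$ entries equal to $i$, put $m_{\mathsf T}=\sum m_{\mathfrak s}$, summed over the standard $\mathfrak s$ that become $\mathsf T$ when each entry is replaced by the number of its block. By the definition of the semistandard basis, $1_\gamma\Delta_\lm(n)$ is identified with the span of the $m_{\mathsf T}$. An element $z\in Z_\gamma$ acts on $m_\gamma\HH$, and hence on this span, by left multiplication by $z(K)$.

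By \cite[Proposition 3.7]{JM}, $K_jm_{\mathfrak s}$ equals $\res_{\mathfrak s}(j)m_{\mathfrak s}$ plus a combination of more dominant basis vectors, where $\res_{\mathfrak s}(j)$ is the residue of the box containing $j$. Refine dominance to a total order. The $m_{\mathsf T}$ have disjoint supports, so their least terms are distinct. Hence $Z_\gamma$ acts triangularly on them. The diagonal entry at $m_{\mathsf T}$ is evaluation at $\mathbf R$, where $R_i$ is the multiset of residues of the boxes of $\mathsf T$ with entry $i$.
\end{proof}

\section{Linear independence of characters}\label{sec:indep}

We show that a simple module is controlled by the weight spaces in which the last letter occurs as often as possible. Let $r\geq1$, $S=S(n;d)$ and $\pi_m=\sum_{\gamma_r=m}1_\gamma$.

The module $\pi_mV_n\td$ is induced from the module $V_{n-2}^{\otimes(d-m)}\otimes v_r^{\otimes m}$ of the parabolic subalgebra $\HH^B_{Q,q}(d-m)\otimes\HH^A_q(m)$. Let $Z$ be the algebra of symmetric polynomials in the last $m$ variables. For $z\in Z$, the element $z(K)$ commutes with this subalgebra. So there is an algebra homomorphism
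\[
\theta:S(n-2;d-m)\otimes Z\to\pi_mS\pi_m,\qquad \theta(\psi\otimes z)(v\otimes v_r^{\otimes m})=(\psi(v)\otimes v_r^{\otimes m})\,z(K).
\]
For $\gamma=(\gamma',m)$, the action of $Z_\gamma=Z_{\gamma'}\otimes Z$ on $M^\gamma$ is the one induced by $\theta$.

\begin{lem}\label{lem:tri}
We have $\pi_mS\pi_m=\operatorname{im}\theta+\sum_{m'>m}\pi_mS\pi_{m'}S\pi_m$.
\end{lem}

\begin{proof}
Let $\ba$ be dominant and $\bb$ be $\ba$-maximal, each with $m$ entries of absolute value $r$. We show by induction on $\ell(\bb)$ that $\phi_{\ba,\bb}$ lies in the right hand side.

\emph{Case 1: the entries $\pm r$ occupy the same positions in $\ba$ and $\bb$.} Then $\ba=(\ba',r^m)$ and $\bb=(\bb',r^{m-t},(-r)^t)$, where $\bb'$ is $\ba'$-maximal. If a word has $j$th entry $r$, then by \eqref{eq:action} the element $K_j$ changes this entry to $-r$ and multiplies by a power of $q$. Let $z\in Z$ be the $t$th elementary symmetric polynomial. It follows that $\theta(\phi_{\ba',\bb'}\otimes z)(v_\ba)$ is supported on $\bb W_\ba$ and involves $v_\bb$. So $\theta(\phi_{\ba',\bb'}\otimes z)$ is a nonzero multiple of $\phi_{\ba,\bb}$.

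\emph{Case 2: the positions differ.} For letters $a,b$, put $c(a,b)=b$ if $|b|=r$, and $c(a,b)=a$ otherwise. The word $\bc$ with $c_j=c(a_j,b_j)$ has $m'>m$ entries $\pm r$. The function $c$ is odd and weakly increasing in each variable. Moreover $c(a,b)<c(a',b')$ if $a<a'$ and $b<b'$, as one sees by separating the cases $b=-r$, $b'=r$ and $|b|,|b'|<r$. Writing $\Phi(\ba)$ for the set of all roots that are negative on $\ba$, we get
\[
\Phi(\ba)\cap\Phi(\bb)\subseteq\Phi(\bc)\subseteq\Phi(\ba)\cup\Phi(\bb).
\]
Put $D(\ba,\bb)=|\Phi(\bb)\setminus\Phi(\ba)|$. The inclusions give $D(\ba,\bb)=D(\ba,\bc)+D(\bc,\bb)$. The function $D$ is invariant under the diagonal action of $W$. For a dominant word $\mathbf x$ and any word $\mathbf x'$ we have $\ell(\mathbf x')\leq D(\mathbf x,\mathbf x')$, with equality if and only if $\mathbf x'$ is $\mathbf x$-maximal.

Write $\bc=\bc_0w$ with $\bc_0$ dominant and $\ell(w)=\ell(\bc)$, and put $\bb_0=\bb w^{-1}$. Then
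\[
\ell(\bb)\leq\ell(\bb_0)+\ell(\bc)\leq D(\bc_0,\bb_0)+D(\ba,\bc)=D(\ba,\bb)=\ell(\bb).
\]
Hence $\bc$ is $\ba$-maximal, $\bb_0$ is $\bc_0$-maximal, and $\ell(\bb)=\ell(\bb_0)+\ell(w)$. Now $\phi_{\ba,\bc}(v_\ba)$ is $v_{\bc_0}T_w$ plus a combination of vectors $v_{\bc_0}T_{w'}$ with $\ell(w')<\ell(w)$. By \eqref{eq:length},
\[
\phi_{\bc_0,\bb_0}\phi_{\ba,\bc}(v_\ba)=v_\bb+(\text{a combination of shorter words}).
\]
So the element $\phi_{\bc_0,\bb_0}\phi_{\ba,\bc}$ of $\pi_mS\pi_{m'}S\pi_m$ differs from $\phi_{\ba,\bb}$ by basis elements to which the induction hypothesis applies.
\end{proof}

\begin{prop}\label{prop:indep}
The characters of the simple $S(n;d)$-modules are linearly independent. In particular, the number of simple modules is the rank of $\GG(n;d)$.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=0$ the algebra is $k$ or $0$. Let $r\geq1$, let $L$ be simple, and let $m$ be maximal with $\pi_mL\neq0$. The simple $\pi_mS\pi_m$-module $L'=\pi_mL$ determines $L$, and it is killed by $\pi_mS\pi_{m'}S\pi_m$ for $m'>m$. By Lemma~\ref{lem:tri} it is simple over $S(n-2;d-m)\otimes Z$, and this structure determines it.

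By Lemma~\ref{lem:weylchar}, the central subalgebra $Z$ has an eigenvector in $L'$ on which it acts by evaluation at some multiset $R$. It therefore acts in this way on all of $L'$, and $L'$ is a simple $S(n-2;d-m)$-module. Thus the triple $(m,R,L')$ determines $L$. The part of $\ch L$ of highest degree in the variables $y_{r,x}$ is $y_r^R\ch L'$.

Given a nontrivial relation among simple characters, choose a module occurring in it with $m$ as large as possible. The coefficient of the corresponding $y_r^R$ is a nontrivial relation among simple characters of $S(n-2;d-m)$, a contradiction.
\end{proof}

\section{Leading monomials}\label{sec:lead}

We now study the group $\GG(n;d)$ by combinatorial means. Order tuples of the same length and sum by
\[
\gamma>\delta\quad\text{if }\gamma_i<\delta_i\text{ for the largest }i\text{ with }\gamma_i\neq\delta_i .
\]
This total order is compatible with addition. The \emph{weights} of a nonzero homogeneous polynomial are the weights of the monomials occurring in it. Its \emph{leading monomials} are those of the largest weight; there may be several. Put
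\[
[x;a]=\el x+\el{x\xi}+\dots+\el{x\xi^{a-1}},\qquad y(a;A_1,\dots,A_r)=y_0^{[u_+;a]}\prod_{i=1}^ry_i^{\xi^{1-i}A_i}.
\]

\subsection{Admissible bipartitions}

Let $p=u_+\xi^{-\varepsilon}$. For $a,b\geq0$ and a multiset $A$, define
\[
A(a,b)=[p;a]+[u_-;b],\qquad\partial A=\xi A-A+\el p+\el{u_-}\in\Z X .
\]
Then $\partial A(a,b)=\el{p\xi^a}+\el{u_-\xi^b}$. The inequality in \eqref{eq:adm} says that $p\xi^j\neq u_-\xi^{\mu_i}$.

Let $(\lm)\in\Pi(n;d)$. The tableau with entries $i-\varepsilon$ in row $i$ of $\lambda$ and $i$ in row $i$ of $\mu$ is entrywise the smallest one of its shape, and increasing an entry lowers the weight. So $\chi_\lm$ has a single leading monomial, with coefficient $1$, namely
\begin{equation}\label{eq:omega}
\omega^n_\lm=y\bigl(\varepsilon\lambda_1;\,A(\lambda_{1+\varepsilon},\mu_1),\dots,A(\lambda_{r+\varepsilon},\mu_r)\bigr).
\end{equation}
It depends on $n$ only through its parity.

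\begin{lem}\label{lem:flow}
Suppose $A\geq A(a',b')$ and $\partial A\geq0$. There is exactly one pair $(a,b)$ with $a\geq a'$, $b\geq b'$ and $A=A(a,b)$ such that $p\xi^j\neq u_-\xi^b$ for $a'\leq j<a$.
\end{lem}

\begin{proof}
Put $C=A-A(a',b')$, $x=p\xi^{a'}$ and $x'=u_-\xi^{b'}$, so that $\partial A=\xi C-C+\el x+\el{x'}$. If $C\neq0$, then $x\in C$ or $x'\in C$. Otherwise $\partial A\geq0$ would force the finite support of $C$ to be stable under $\xi^{-1}$, hence a union of $\xi$-orbits, whereas every orbit in $X$ contains $x$ or $x'$. So if $C\neq0$ we can increase $a'$ or $b'$ by one and keep the hypothesis. Repeating this gives $A=A(a,b)$ with $a\geq a'$ and $b\geq b'$.

Such a pair is determined by $a$, and it suffices to show that the last condition holds exactly when $a$ is minimal. For $a'\leq j<a$, the equality $A(j,a+b-j)=A(a,b)$ is equivalent to $[p\xi^j;a-j]=[u_-\xi^b;a-j]$. This holds if $p\xi^j=u_-\xi^b$. Conversely, if it holds, then $u_-\xi^b=p\xi^{j'}$ for some $j\leq j'<a$.
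\end{proof}

Applying the uniqueness statement to the rows $i=r,\dots,1$ in \eqref{eq:omega} gives the following.

\begin{cor}\label{cor:distinct}
The monomials $\omega^n_\lm$ with $(\lm)$ $n$-admissible are distinct.
\end{cor}

\begin{lem}\label{lem:gap}
Suppose the parameters are linked, $p\xi^w\in\partial A(a,b)$ and $w\neq a$. Then $p\xi^j=u_-\xi^b$ for some $j$ with $w\leq j<a$ or $a<j\leq w$.
\end{lem}

\begin{proof}
If $p\xi^w=u_-\xi^b$, take $j=w$. Otherwise $\xi^{w-a}=1$, so the elements $p\xi^j$ with $j$ in the stated range exhaust $p\xi^\Z=X$.
\end{proof}

\subsection{Loop symmetric polynomials}

Let $r\geq1$. Let $\mathcal E$ be the ring generated by the polynomials
\[
E_l(x)=\sum_{1\leq i_1<\dots<i_l\leq r}y_{i_1,x}\,y_{i_2,x\xi^{-1}}\cdots y_{i_l,x\xi^{1-l}}\qquad(x\in X,\ l\geq1),
\]
and put $E_0=1$ and $E_l=0$ for $l<0$. Consider semistandard tableaux of a skew shape $\lambda/\nu$ with entries in $\{1,\dots,r\}$, where the box $(i,j)$ has residue $u\xi^{j-i}$. The Lindstr\"om--Gessel--Viennot lemma, applied to the columns, shows that their generating function is the Jacobi--Trudi determinant
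\[
\det\bigl(E_{\lambda'_i-\nu'_j-i+j}(u\xi^{j-1-\nu'_j})\bigr)_{i,j}\in\mathcal E,
\]
where primes denote transposes; compare \cite{LP}. In our tableaux the zeros fill an initial segment of the first row of $\lambda$. Hence every $f\in\GG(n;d)$ can be written
\begin{equation}\label{eq:fa}
f=\sum_{a\geq0}y_0^{[u_+;a]}f_a,\qquad f_a\in\mathcal E\text{ homogeneous of degree }d-a.
\end{equation}
For $r=0$ the same holds with $\mathcal E=\Z$. For $f\neq0$, let $\low(f)$ be the least $a$ with $f_a\neq0$.

\begin{lem}\label{lem:loop}
Let $g\in\mathcal E$ be nonzero and homogeneous, with largest weight $\gamma=(\gamma_1,\dots,\gamma_r)$.
\begin{enumerate}
\item Every permutation of a weight of $g$ is at most $\gamma$.
\item Every leading monomial of $g$ has the form $y(0;A_1,\dots,A_r)$ with $A_1\geq\dots\geq A_r$.
\item For such a leading monomial there is a multiset $B$ such that $y(0;A_2,\dots,A_r)\,y_r^B$ occurs in $g$.
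\end{enumerate}
\end{lem}

\begin{proof}
For a chain $\bA=(A_1\geq\dots\geq A_r\geq A_{r+1}=0)$, put
\[
E_\bA=\prod_{l=1}^r\ \prod_{x\in A_l-A_{l+1}}E_l(x),\qquad|\bA|=(|A_1|,\dots,|A_r|).
\]
These products span $\mathcal E$ and have non-negative coefficients. Under $y_{i,x}\mapsto y_i$ they become products of elementary symmetric polynomials. So the set of weights of $E_\bA$ is stable under permutations, its largest element is $|\bA|$, and each permutation of $|\bA|$ is the weight of exactly one monomial, which has coefficient $1$.

The monomial of weight $|\bA|$ is $y(0;A_1,\dots,A_r)$. The monomial of weight $(|A_2|,\dots,|A_r|,|A_1|)$ is obtained by choosing the indices $1,\dots,l-1,r$ in each $E_l(x)$. It equals
\[
y(0;A_2,\dots,A_r)\,y_r^B,\qquad B=\sum_{l=1}^r\xi^{1-l}(A_l-A_{l+1}).
\]
Each of these two monomials determines $\bA$.

Write $g=\sum c_\bA E_\bA$ with all terms of the same degree, and let $\gamma'$ be the largest $|\bA|$ with $c_\bA\neq0$. If $|\bA|<\gamma'$, no permutation of $\gamma'$ is a weight of $E_\bA$. So if $|\bA|=\gamma'$, both monomials above have coefficient $c_\bA$ in $g$. Thus $\gamma'=\gamma$, and all three claims follow.
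\end{proof}

\subsection{Leading monomials of virtual characters}

The entries at most $j$ of a tableau form a tableau of a smaller shape, and the other entries form an independent skew tableau. Therefore
\begin{equation}\label{eq:branch}
\parbox{0.82\textwidth}{for $f\in\GG(n;d)$ and $0\leq j\leq r$, the coefficient in $f$ of a monomial of degree $m$ in the variables $y_{i,x}$, $i>j$, lies in $\GG(2j+\varepsilon;d-m)$.}
\end{equation}
This will reduce our problem to the case $r=1$.

\begin{lem}\label{lem:rankone}
Let $n=3$, and let $y(a;A)$ be a leading monomial of $h\in\GG(3;d)$. Then $\partial A\geq0$. Moreover, there are integers $c\leq w\leq a$ and a multiset $A'$ such that $p\xi^w\in\partial A$ and $y(c;A')$ occurs in $h$.
\end{lem}

\begin{proof}
Put $C=[u_+;a]+A$. Let $\eta(j)$ be the coefficient of $y(j;C-[u_+;j])$ in $h$, taken to be zero if $j<0$ or $[u_+;j]\not\leq C$. The shape $((\lambda_1,\lambda_2),(\mu_1))$ has one tableau with $j$ zeros for each $\lambda_2\leq j\leq\lambda_1$, and no others. So $\eta$ is a linear combination of the indicator functions of the intervals $\lambda_2\leq j\leq\lambda_1$, taken over the shapes with
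\[
[u_+;\lambda_1]+A(\lambda_2,\mu_1)=C.
\]
There is at least one such shape, since $\eta(a)\neq0$. As $u_+=p\xi$, each of them satisfies
\begin{equation}\label{eq:P}
P:=\partial C+\el{u_+}=\el{p\xi^{a+1}}+\partial A=\el{p\xi^{\lambda_1+1}}+\el{p\xi^{\lambda_2}}+\el{u_-\xi^{\mu_1}}.
\end{equation}
Hence $P\geq0$, and $p\xi^j\in P$ whenever $\eta(j)\neq\eta(j-1)$.

Since $y(a;A)$ is leading, $\eta(a+1)=0$. Thus $p\xi^{a+1}\in P$, which means $\partial A\geq0$. Let $c\leq a$ be minimal with $\eta(c)\neq0$, and put $A'=C-[u_+;c]$. Then $p\xi^c\in P$. If $p\xi^c\in\partial A$, take $w=c$. Otherwise $p\xi^c=p\xi^{a+1}$, so the elements $p\xi^w$ with $c\leq w\leq a$ exhaust $p\xi^\Z$. By \eqref{eq:P}, the multiset $\partial A$ contains an element of this orbit.
\end{proof}

\begin{prop}\label{prop:rows}
Let $0\neq f\in\GG(n;d)$. Every leading monomial of $f$ has the form $y(a;A_1,\dots,A_r)$, where $A_1\geq\dots\geq A_r$ and $\partial A_i\geq0$ for all $i$. If $n$ is odd, there are in addition integers
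\begin{equation}\label{eq:w}
a=w_0\geq w_1\geq\dots\geq w_r\geq\low(f)\qquad\text{with }p\xi^{w_i}\in\partial A_i\text{ for }1\leq i\leq r.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\geq1$. By \eqref{eq:fa} and Lemma~\ref{lem:loop}(2), a leading monomial has the form $y(a;A_1,\dots,A_r)$ with $A_1\geq\dots\geq A_r$. Let $\gamma$ be its weight.

Let $h$ be the coefficient of $\prod_{i\geq2}y_i^{\xi^{1-i}A_i}$ in $f$. By \eqref{eq:branch} it lies in $\GG(2+\varepsilon;\gamma_0+\gamma_1)$, and $y(a;A_1)$ is one of its leading monomials. If $n$ is even, then $A_1$ is the multiset of residues of a pair of one-row partitions, so $\partial A_1\geq0$; in this case put $c=0$ and $A'=A_1$. If $n$ is odd, Lemma~\ref{lem:rankone} shows that $\partial A_1\geq0$, and it provides $A'$ and $c\leq w_1\leq a$ with $p\xi^{w_1}\in\partial A_1$. In both cases $y(c;A',A_2,\dots,A_r)$ occurs in $f$.

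Every weight $\delta$ of $f$ satisfies $(\delta_r,\dots,\delta_2)\geq(\gamma_r,\dots,\gamma_2)$ lexicographically. So $y(0;A',A_2,\dots,A_r)$ is a leading monomial of $f_c$. By Lemma~\ref{lem:loop}(3), $f$ contains $y(c;A_2,\dots,A_r)\,y_r^B$ for some $B$. Let $f'\in\GG(n-2;d-|B|)$ be the coefficient of $y_r^B$ in $f$.

We claim that $y(c;A_2,\dots,A_r)$ is a leading monomial of $f'$. Let $\delta=(\delta_0,\dots,\delta_{r-1})$ be a weight of $f'$. Then $(\delta_1,\dots,\delta_{r-1},|B|)$ is a weight of $f_{\delta_0}$. By Lemma~\ref{lem:loop}(1), the tuple $(\delta_0,|B|,\delta_1,\dots,\delta_{r-1})$ is at most some weight of $f$, hence at most $\gamma$. So $(\delta_{r-1},\dots,\delta_1)\geq(\gamma_r,\dots,\gamma_2)$ lexicographically, that is, $\delta\leq(c,\gamma_2,\dots,\gamma_r)$. This proves the claim.

The induction hypothesis for $f'$ gives $\partial A_i\geq0$ for $i\geq2$. For odd $n$ it also gives $c\geq w_2\geq\dots\geq w_r\geq\low(f')$ with $p\xi^{w_i}\in\partial A_i$. Since $w_1\geq c$ and $\low(f')\geq\low(f)$, we obtain \eqref{eq:w}.
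\end{proof}

\begin{prop}\label{prop:lead}
Every leading monomial of a nonzero $f\in\GG(n;d)$ equals $\omega^n_\lm$ for some $n$-admissible $(\lm)$.
\end{prop}

\begin{proof}
If the parameters are not linked, all of $\Pi(n;d)$ is $n$-admissible. The leading monomials of the $\chi_\lm$ are then distinct by Corollary~\ref{cor:distinct}, and the claim follows.

Assume they are linked, and write the monomial as in Proposition~\ref{prop:rows}. Start from $a_{r+1}=b_{r+1}=0$ and apply Lemma~\ref{lem:flow} for $i=r,\dots,1$. We obtain $a_i\geq a_{i+1}$ and $b_i\geq b_{i+1}$ such that
\begin{equation}\label{eq:greedy}
A_i=A(a_i,b_i),\qquad p\xi^j\neq u_-\xi^{b_i}\quad\text{for }a_{i+1}\leq j<a_i .
\end{equation}
Put $\mu=(b_1,\dots,b_r)$. If $n$ is even, take $\lambda=(a_1,\dots,a_r)$.

If $n$ is odd, we take $\lambda=(a,a_1,\dots,a_r)$, and we must check that $a\geq a_1$. Put $w_{r+1}=0$. We show $w_i\geq a_i$ by descending induction on $i\geq1$. The induction hypothesis gives $w_i\geq w_{i+1}\geq a_{i+1}$. If $w_i<a_i$, then Lemma~\ref{lem:gap} contradicts \eqref{eq:greedy}. Thus $a\geq w_1\geq a_1$.
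\end{proof}

\section{Simple polynomial functors and representability}\label{sec:main}

We first classify the simple modules for each $n$ and then compare different values of $n$.

\subsection{Simple modules of the Schur algebra}

Let $(\lm)\in\Pi(n;d)$. The monomial $\omega^n_\lm$ has coefficient $1$ in $\chi_\lm$, so it occurs in the character of exactly one composition factor of $\Delta_\lm(n)$. Denote this factor by $L^n_\lm$. Characters of modules have non-negative coefficients, so $\omega^n_\lm$ is the only leading monomial of $\ch L^n_\lm$.

\begin{thm}\label{thm:modules}
The $L^n_\lm$ with $(\lm)$ $n$-admissible form a complete and irredundant list of the simple $S(n;d)$-modules. Two elements of $\Pi(n;d)$ give isomorphic simple modules if and only if their monomials \eqref{eq:omega} are equal.
\end{thm}

\begin{proof}
The listed modules are pairwise non-isomorphic by Corollary~\ref{cor:distinct}. By Proposition~\ref{prop:lead}, an element of $\GG(n;d)$ is determined by its coefficients at the $\omega^n_\lm$ with $(\lm)$ $n$-admissible. So the rank of $\GG(n;d)$ is at most the number of $n$-admissible bipartitions, and the list is complete by Proposition~\ref{prop:indep}. In particular, a simple module is determined by its leading monomial, which gives the last statement.
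\end{proof}

\subsection{The kernel of evaluation}

For any bipartition $(\lm)$ of $d$, let $L_\lm$ be the composition factor of $\Delta_\lm$ with $L_\lm(V_{2d+1})\cong L^{2d+1}_\lm$. Every simple functor has this form. If $n$ is odd and $(\lm)\in\Pi(n;d)$, then $\omega^n_\lm=\omega^{2d+1}_\lm$ occurs in $\ch L_\lm(V_n)$, so
\begin{equation}\label{eq:odd}
L_\lm(V_n)\cong L^n_\lm .
\end{equation}

\begin{thm}\label{thm:main}
Let $k,Q,q,n,d$ be arbitrary. If $(\lm)$ is $n$-admissible, then $L_\lm(V_n)\cong L^n_\lm$. Consequently the $L_\lm$ with $(\lm)$ $n$-admissible are pairwise non-isomorphic, they are exactly the simple objects of $\PP$ that do not vanish on $V_n$, and their values are all the simple $S(n;d)$-modules.
\end{thm}

\begin{proof}
The second sentence follows from the first by Theorem~\ref{thm:modules} and \S\ref{ss:ev}. For odd $n$ the first is \eqref{eq:odd}, so let $n=2r$. We claim that the $L_\lm$ with $(\lm)$ $2r$-admissible are pairwise non-isomorphic and nonzero on $V_{2r}$.

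Suppose the parameters are not linked. Then \eqref{eq:adm} always holds, so the $L_\lm$ for all bipartitions of $d$ list the simple functors without repetition. Those with $(\lm)\notin\Pi(2r;d)$ vanish on $V_{2r}$, because $\Delta_\lm$ does. By Theorem~\ref{thm:modules}, exactly $|\Pi(2r;d)|$ simple functors do not vanish on $V_{2r}$. This gives the claim.

Suppose the parameters are linked, and let $(\lm)$ be $2r$-admissible. We use the notation of Section~\ref{sec:lead} for the odd number $2r+1$, so that $p=u_+\xi^{-1}$ and $\omega^{2r+1}_\lm=y(\lambda_1;A_1,\dots,A_r)$ with $A_i=A(\lambda_{i+1},\mu_i)$. We first show that
\begin{equation}\label{eq:top}
\text{if }\lambda_1=w_0\geq w_1\geq\dots\geq w_r\text{ and }p\xi^{w_i}\in\partial A_i\text{ for }i\geq1,\text{ then }w_i\leq\lambda_{i+1}\text{ for all }i.
\end{equation}
By induction on $i$ we have $w_i\leq w_{i-1}\leq\lambda_i$. If $w_i>\lambda_{i+1}$, then Lemma~\ref{lem:gap} gives $j$ with $\lambda_{i+1}<j\leq\lambda_i$ and $u_+\xi^{j-1}=u_-\xi^{\mu_i}$. This contradicts $2r$-admissibility, so \eqref{eq:top} holds.

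Apply Proposition~\ref{prop:rows} to $f=\ch L_\lm(V_{2r+1})$. By \eqref{eq:w} and \eqref{eq:top}, we have $\low(f)\leq\lambda_{r+1}=0$. Hence $\ch L_\lm(V_{2r})=f_0\neq0$. Next, let $(\tilde\lambda,\tilde\mu)$ be $2r$-admissible with $L_{\tilde\lambda,\tilde\mu}\cong L_\lm$. Then $\omega^{2r+1}_{\tilde\lambda,\tilde\mu}=\omega^{2r+1}_\lm$, so $w_i=\tilde\lambda_{i+1}$ satisfies the hypothesis of \eqref{eq:top}, and $\tilde\lambda\subseteq\lambda$. By symmetry $\tilde\lambda=\lambda$. Comparing the sizes of the $A_i$ gives $\tilde\mu=\mu$. This proves the claim.

By the claim and Theorem~\ref{thm:modules}, there is a permutation $\sigma$ of the $2r$-admissible bipartitions such that $L_\lm(V_{2r})\cong L^{2r}_{\sigma(\lm)}$. This module is a composition factor of $\Delta_\lm(2r)$, so $\omega^{2r}_{\sigma(\lm)}$ occurs in $\chi_\lm$. Therefore $\sigma$ either fixes $(\lm)$ or strictly lowers the weight of its monomial. A permutation of a finite set with this property is the identity.
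\end{proof}

\begin{ex}
Let $\operatorname{char}k\neq2$, $Q=1$, $q^2=-1$ and $d=2$. There are four simple functors:
\[
L_{(2),\varnothing},\qquad L_{(1),(1)}\cong L_{(1,1),\varnothing},\qquad L_{\varnothing,(2)},\qquad L_{\varnothing,(1,1)}.
\]
Only the first survives on $V_1$, and only the third on $V_2$. The first three survive on $V_3$. The last three survive on $V_n$ for even $n\geq4$, and the first vanishes there.
\end{ex}

\subsection{Representability}

As in \cite{BK}, we say that $V_n$ \emph{generates} $\mathcal C^B_d$ if every $V_m\td$ is a summand of a direct sum of copies of $V_n\td$.

\begin{thm}\label{thm:rep}
The following are equivalent.
\begin{enumerate}
\item $V_n$ generates $\mathcal C^B_d$.
\item Evaluation at $V_n$ is an equivalence.
\item The categories $\PP$ and $S^B_{Q,q}(n;d)\text{-}\mathrm{mod}$ are equivalent.
\item $n\geq2d$, and either $n$ is odd or \eqref{eq:g} holds.
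\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are formal \cite[\S3.1]{BK}.

Assume (3). Counting simple objects shows that no simple functor vanishes on $V_n$. Neither $(\varnothing,(1^d))$ nor $((d),\varnothing)$ shares its monomial $\omega^{2d+1}$ with another bipartition. So both are $n$-admissible, by Theorems~\ref{thm:modules} and~\ref{thm:main}. The first gives $r\geq d$. For even $n$, the second gives \eqref{eq:g}.

Assume (4). Up to isomorphism, $M^\gamma$ depends only on $\HH_\gamma$. If $n$ is odd, all standard parabolic subalgebras arise from weights of $V_n\td$, and (1) follows. If $n$ is even, those not containing $T_0$ arise. It is then enough to show that for $\gamma=(a,\gamma_1,\gamma_2,\dots)$ with $a\geq1$, the module $M^\gamma$ is a summand of $M^{\gamma'}$, where $\gamma'=(0,a,\gamma_1,\gamma_2,\dots)$.

The element $z=\prod_{j=1}^a(K_j+Q)$ commutes with $\HH_\gamma$ and satisfies $zT_0=Q^{-1}z$. So $v_\gamma\mapsto v_{\gamma'}z$ and $v_{\gamma'}\mapsto v_\gamma$ define homomorphisms $M^\gamma\to M^{\gamma'}\to M^\gamma$. Their composite is the scalar $\prod_{j=0}^{a-1}(Q^{-1}q^{-2j}+Q)$, which is nonzero by \eqref{eq:g}.
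\end{proof}

\section{Comparison with the cyclotomic $q$-Schur algebra}\label{sec:cyc}

We return to the cellular structure of Proposition~\ref{prop:cell} and to the questions studied in \cite{MW}.

\subsection{Quasi-heredity}

For $n\geq2d$ the next statement is part of \cite[Theorem B]{MW}, where the parameters $(Q,q)$ are our $(Q^{-2},q^{-2})$.

\begin{cor}
Let $n\geq2$. The algebra $S^B_{Q,q}(n;d)$ is quasi-hereditary if and only if $Q^2q^{2t}\neq-1$ for all integers $t$ with
\[
1-d\leq t\leq d-1\quad(n\text{ even}),\qquad\qquad 1-d\leq t\leq\lfloor d/2\rfloor-2\quad(n\text{ odd}).
\]
\end{cor}

\begin{proof}
A cellular algebra is quasi-hereditary if and only if it has as many simple modules as cells \cite[Theorem 3.1]{KX}. By Theorem~\ref{thm:modules}, this means that all of $\Pi(n;d)$ is $n$-admissible. So we must list the values $t=j-\varepsilon-\mu_i$ that occur in \eqref{eq:adm}.

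For even $n$, any instance has $0\leq j<d$ and $\mu_i<d$. The bipartitions $((d-b),(b))$ with $0\leq b<d$ realize the whole stated range. For odd $n$, any instance has $1\leq j+1\leq\lambda_2\leq d/2$ and $\mu_i\leq d-2$. The range is empty if $d=1$. If $d\geq2$, it is realized by the bipartitions $((d-1-b,1),(b))$ with $0\leq b\leq d-2$, together with $((\lceil d/2\rceil,\lfloor d/2\rfloor),\varnothing)$.
\end{proof}

\subsection{The cellular labelling}

Let $D_\lm(n)$ be the quotient of $\Delta_\lm(n)$ by the radical of its cellular form, and let $\mathcal B(n;d)$ be the set of $(\lm)$ with $D_\lm(n)\neq0$. These are the LNX$_n$ bipartitions of \cite{MW}. Let $e\in\{1,2,\dots,\infty\}$ be the multiplicative order of $\xi$.

\begin{prop}\label{prop:lnx}
A bipartition $(\lm)\in\Pi(n;d)$ lies in $\mathcal B(n;d)$ if and only if $\chi_\lm$ is not a linear combination of the $\chi_{\tilde\lambda,\tilde\mu}$ with $(\tilde\lambda,\tilde\mu)\lhd(\lm)$. In particular, $\mathcal B(n;d)$ depends on $k,Q,q$ only through $e$ and the set $\{s\in\Z: u_+=u_-\xi^s\}$.
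\end{prop}

\begin{proof}
The decomposition matrix of a cellular algebra is unitriangular \cite[\S3]{GL}. So in the Grothendieck group, the cell modules with labels below $(\lm)$ have the same span as the simple modules with such labels. Modulo this span, the class of $\Delta_\lm(n)$ is that of $D_\lm(n)$. Now apply Lemma~\ref{lem:weylchar} and Proposition~\ref{prop:indep}. The stated data determine the $\chi_\lm$ up to renaming the variables.
\end{proof}

If the parameters are not linked, then $\mathcal B(n;d)=\Pi(n;d)$. In all cases $\mathcal B(n;d)$ contains the $(\lm)\in\Pi(n;d)$ for which $\lambda$ has at most $\varepsilon$ rows \cite[\S2.4]{MW}. For linked parameters with $e=1$ these are exactly the $n$-admissible bipartitions, so they exhaust $\mathcal B(n;d)$. For $n\geq2d$, the case $e=\infty$ is covered by \cite[Theorem B]{MW}.

We therefore assume that $2\leq e<\infty$ and $u_+=u_-\xi^s$, and we identify $X$ with $\Z/e$ by $u_-\xi^i\mapsto i$. Put
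\[
\mathcal B_{\rm odd}=\bigsqcup_{d\geq0}\mathcal B(2d+1;d),\qquad\mathcal B_{\rm even}=\bigsqcup_{d\geq0}\mathcal B(2d;d).
\]
For $n\geq2d$, the set $\mathcal B(n;d)$ depends only on the parity of $n$ \cite[\S2]{MW}.

The set of all bipartitions carries the $\widehat{\mathfrak{sl}}_e$-crystal structure of the level two Fock space, in which the Kleshchev bipartitions form the component of $(\varnothing,\varnothing)$; see \cite{AM}. To compute $\tilde e_i$, list the addable and removable boxes of residue $i$ from top to bottom, with $\lambda$ before $\mu$. Repeatedly cancel a removable box followed by an addable box, and then remove the first remaining removable box. Each component is the crystal of an irreducible integrable highest weight module $V(\Lambda)$. We use the result of \cite{MW} that $\mathcal B_{\rm odd}$ and $\mathcal B_{\rm even}$ are subcrystals. For a partition $\nu$, write $e\nu=(e\nu_1,e\nu_2,\dots)$.

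\begin{thm}\label{thm:crystal}
The set $\mathcal B_{\rm odd}$ is the disjoint union of the crystal components of the bipartitions
\[
((a),e\nu),\qquad\nu\text{ a partition},\quad a\geq0,\quad a\equiv0\text{ or }a\equiv1-s\pmod e .
\]
The set $\mathcal B_{\rm even}$ is the union of those with $a=0$.
\end{thm}

\begin{proof}
We treat $\mathcal B_{\rm odd}$. For $\mathcal B_{\rm even}$, where the resulting count should be compared with \cite{SW}, one takes $a=0$ throughout. By Proposition~\ref{prop:lnx} we may assume $k=\mathbb C$. Let $J$ be the set of integers $a$ in the statement. Modulo the null root, $((a),e\nu)$ has weight
\[
\Lambda^{(a)}=\Lambda_0+\Lambda_{s-1}+\Lambda_{s+a}-\Lambda_{s+a-1},
\]
which is dominant if and only if $a\in J$.

For $a\in J$, every removable box of $((a),e\nu)$ is immediately followed in its list by an addable box. This box lies in the next row, or else it is the addable box in the first row of $e\nu$. So these bipartitions are highest weight vertices, and their components are distinct. The bipartitions lie in $\mathcal B_{\rm odd}$, hence so do their components. The generating function of these components, by number of boxes, is
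\begin{equation}\label{eq:gf}
\prod_{m\geq1}(1-t^{em})^{-1}\sum_{a\in J}t^a\dim_tV(\Lambda^{(a)}),
\end{equation}
where $\dim_t$ is the principally graded dimension. It remains to show that \eqref{eq:gf} is also a coefficientwise upper bound for the generating function of $\mathcal B_{\rm odd}$.

Let $\mathcal F$ be the complex Fock space with basis all bipartitions. For a multiset $R$, let $f_R$ be the operator that adds, in all possible ways, a pair of horizontal strips with multiset of residues $R$. The coefficient of $y_0^{[u_+;a]}y_1^{R_1}\cdots y_r^{R_r}$ in $\chi_\lm$ is the coefficient of $(\lm)$ in $f_{R_r}\cdots f_{R_1}((a),\varnothing)$. By Proposition~\ref{prop:indep} and the equality of row and column rank, it suffices to bound the graded dimension of the span $\mathcal N$ of all these vectors.

Realize $\mathcal F$ as the tensor product of the semi-infinite wedge spaces of charges $s$ and $0$ on vectors $z_j$, $j\in\Z$. Let $\mathfrak n$ be the Lie algebra of $e$-periodic matrices that send each $z_j$ to a finite combination of the $z_{j'}$ with $j'>j$. It acts on $\mathcal F$. It is the direct sum of the subalgebra generated by the Chevalley generators $f_i:z_j\mapsto\delta_{j\equiv i}z_{j+1}$ and the span of the central elements $B_m:z_j\mapsto z_{j+em}$, $m\geq1$.

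Take formal variables $x_i$, $i\in\Z/e$. Put $Y=\sum_ix_if_i$ and $g=(1-Y)^{-1}=\exp(\sum_{m\geq1}Y^m/m)$, computed in matrices. Since $gz_j=z_j+x_j\,gz_{j+1}$, in a wedge $gz_{j_1}\wedge gz_{j_2}\wedge\cdots$ with $j_1>j_2>\cdots$ we may discard from $gz_{j_{i+1}}$ all terms of index at least $j_i$. Thus $g$ acts on $\mathcal F$ as $\sum_Rx^Rf_R$. The coefficients of the $Y^m$ lie in $\mathfrak n$, so each $f_R$ lies in the image of $U(\mathfrak n)$. Consequently
\[
\mathcal N\subseteq\mathbb C[B_1,B_2,\dots]\cdot\bigcup_{a\geq0}\mathcal N_a,\qquad\mathcal N_a=\sum_{0\leq b\leq a}U(\widehat{\mathfrak{sl}}_e)\,((b),\varnothing).
\]
Removing a box from $((a),\varnothing)$ gives $((a-1),\varnothing)$. So $\mathcal N_a/\mathcal N_{a-1}$ is either zero or an integrable highest weight module of highest weight $\Lambda^{(a)}$, generated in degree $a$. In the latter case $a\in J$ and the module is $V(\Lambda^{(a)})$ \cite[Corollary 10.4]{Kac}. Since $B_m$ has degree $em$, the graded dimension of $\mathcal N$ is at most \eqref{eq:gf}.
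\end{proof}

In particular, for these parameters and in any characteristic, the number of simple objects of $\PP$ is the coefficient of $t^d$ in \eqref{eq:gf}.

\end{document}
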